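\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Wel}{\operatorname{Wel}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\vspace{1mm}\noindent{\bf #1}}

\begin{document}

\title{Truthful Contracts for Every Common Agency Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ principals with private valuations who share an agent with a hidden action. Alon, Lavi, Shamash and Talgam-Cohen gave a polynomial-time contract that is truthful, individually rational and welfare-maximizing and has limited liability, in those settings where such a contract exists. They asked what welfare can be guaranteed if the incentive requirements must hold in every setting.

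We answer this with a sharp bound. Let $V_a$ be the total value of action $a$, and let $k_a$ be the least expected payment that incentivizes it. For $n\ge2$ we give a randomized polynomial-time contract that meets all the incentive requirements in every setting and has expected welfare at least $\max_a(V_a-\beta_nk_a)$, where
\[
\beta_n=1+\Big(n\ln\tfrac{n}{n-1}-1\Big)^{-1}=2n-\tfrac13+O(1/n).
\]
For every $n\ge 2$, no smaller constant is possible. The lower bound rests on a rigidity lemma for randomized truthful rules. Randomization is necessary, and no fixed fraction of the optimal welfare can be guaranteed. We also give a contract whose welfare loss is bounded linearly in the amount by which a setting violates the existence condition of Alon et al. Their main theorem is the case of zero violation.
\end{abstract}

\section{Introduction}

\head{Common agency.}
Several owners retain one property manager, or several advertisers retain one marketing firm. In the \emph{common agency} model of Bernheim and Whinston~\cite{BW}, the agent takes a single costly action that affects all the principals. They see only a random outcome of this action, so they motivate him with payments tied to the outcome. \emph{Limited liability} (LL) requires these payments to be non-negative.

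\head{The free-rider problem.}
When valuations are private, the principals need incentives too. Each of them benefits from the agent's effort whether or not she pays for it, and each must be willing to take part (\emph{individual rationality}, IR). A truthful contract can therefore charge a principal only to the extent that her report changes what the agent does. If effort is so valuable that no single report matters, an efficient contract may collect nothing, and then it cannot buy the effort.

\subsection{Beyond Exact Efficiency: Obstacles and Earlier Approaches}

\head{IIVCG contracts.}
Our starting point is the work of Alon, Lavi, Shamash and Talgam-Cohen~\cite{ALST}, which carries the VCG contracts of~\cite{LS} over to hidden actions. They characterize the truthful welfare-maximizing contracts, called IIVCG, and show that in some settings none of them is both LL and IR. Their main theorem decides in polynomial time whether a setting has an LL and IR contract of this kind, and implements one if so. In all other settings it gives no contract. They pose the open problem of keeping LL and IR everywhere at the price of approximate welfare.

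\head{Other multi-principal contracts.}
The closest later work is by Shi, Lavi and Zhang~\cite{SLZ}, who allow many agents but only two outcomes. Their budget-balanced contract achieves a logarithmic approximation. It may exclude principals from the outcome, and its benchmark is limited to a budget derived from fixed-price revenue. Against stronger benchmarks they prove lower bounds for deterministic and for universally truthful contracts. Lachover et al.~\cite{Stable} study equilibria of linear contracts, without eliciting valuations. We keep the model of~\cite{ALST}, with multiparameter valuations and no exclusion, and allow contracts to toss coins.

\head{Public projects.}
If the outcome reveals the action, the problem is to finance a non-excludable public project, where free riding is known to be severe~\cite{MP}. Positive worst-case results typically allow exclusion~\cite{DMRS,DO} or give up IR~\cite{Guo}. We borrow from Dobzinski and Ovadia~\cite{DO} the idea of running VCG with overstated costs so that its payments cover the true costs. Without exclusion no deterministic overstatement works, and ours is random. The resulting rule is a distributional affine maximizer in the sense of~\cite{DD}.

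\subsection{Our Results}

\head{Design objectives.}
We call a contract \emph{feasible} if it is truthful in dominant strategies (in expectation over its coins), LL and IR. Two limitations determine the form of our guarantees (Proposition~\ref{prop:imp}). Deterministic feasible contracts can be forced to lose unbounded welfare. Even randomized ones cannot secure a fixed fraction of the optimal welfare. We therefore bound the loss additively, in units of the least expected payment $k_a$ that incentivizes an action $a$. For $n\ge2$ put
\begin{equation}\label{eq:const}
R_n=\Big(n\ln\tfrac{n}{n-1}-1\Big)^{-1},\qquad \beta_n=R_n+1 .
\end{equation}
Since $1/R_n=\sum_{i\ge1}\frac{1}{(i+1)n^i}$, we have $2n-2<R_n<2n-1$.

\head{An optimal contract for all settings.}
Our contract multiplies every $k_a$ by the same random factor, drawn from an equal-revenue distribution, and runs VCG with these costs.

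\begin{theorem*}[Main result, see Theorems~\ref{thm:main} and~\ref{thm:lower}]
Every setting has a feasible polynomial-time contract whose expected welfare is at least $\max_a(V_a-\beta_nk_a)$ at every valuation profile, where $V_a$ is the total value of action $a$. For every $n\ge2$, this fails if $\beta_n$ is replaced by any smaller number.
\end{theorem*}

The loss does not grow with the valuations or with the numbers of actions and outcomes. IR holds for every realization of the coins, while the lower bound allows IR in expectation. It follows that if the efficient action is worth $r$ times its cost, the contract obtains a $1-O(\sqrt{n/r})$ fraction of the optimal welfare. This rate is also optimal (Corollary~\ref{cor:ratio}).

\head{A quantitative form of the IIVCG theorem.}
The existence condition of~\cite{ALST} says that the most one can charge the principals always covers the least one must pay the agent. Let the \emph{deficit} $\delta$ of a setting be the largest shortfall in this condition.

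\begin{theorem*}[Loss linear in the deficit, see Theorem~\ref{thm:deficit}]
Every setting with $q$ actions has a feasible polynomial-time contract that loses $O(n^2q\,\delta)$ welfare. If all principals have the same domain, it loses at most $R_n\delta$.
\end{theorem*}

The case $\delta=0$ is the main theorem of~\cite{ALST}. Unlike $\beta_n$, the factors in this second result are not known to be sharp. Proposition~\ref{prop:instance} shows that $R_n$ cannot be replaced by less than $n-1$, which leaves a gap of $2+O(1/n)$. We do not know whether a loss of $O(n\delta)$ is always achievable when the domains differ.

\section{Model and Preliminaries}

\head{Common agency settings.}
We follow~\cite{ALST}. The agent has a set $\cA$ of $q$ actions with distinct costs $\psi(a)\ge0$, one of which is zero. Action $a$ induces a distribution $F_{\mid a}$ over $m$ outcomes. There are $n\ge2$ principals (for $n=1$ see Remark~\ref{rem:one}). Principal $\ell$ has a private valuation $v^\ell$ in a public polyhedron $\cV^\ell\subseteq\R^m_{\ge0}$, and $\cV=\prod_\ell\cV^\ell$. For a profile $b\in\cV$ of valuations or bids, write
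\[
b^\ell_a=F_{\mid a}\cdot b^\ell,\qquad V_a=V_a(b)=\sum_\ell b^\ell_a,\qquad
\Wel^a(b)=V_a-\psi(a),\qquad M(b)=\max_a\Wel^a(b).
\]
An action attaining $M(b)$ is \emph{efficient}, and $a^*(b)$ is the costliest efficient action.

\head{Contracts.}
After receiving bids $b$, a contract tosses coins and announces a recommended action together with a payment vector $t^\ell\in\R^m$ for each principal. The recommended action must maximize the agent's expected payment minus cost, and he follows it. This is a standard convention~\cite{DFT}, and Theorem~\ref{thm:main} does not depend on it (Remark~\ref{rem:ties}). When outcome $o$ occurs, principal $\ell$ pays $t^\ell(o)$. All parties are risk neutral.

Let $x(b)$ be the distribution of the recommended action, and let $p^\ell(b)$ be principal $\ell$'s expected payment. Both are assumed Borel measurable. Her utility is $\ip{x(b)}{v^\ell}-p^\ell(b)$, where $\ip{x}{z}=\sum_ax_az_a$.

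\head{Design objectives.}
A contract is \emph{truthful} if bidding $v^\ell$ maximizes this utility for all $v^\ell$ and $b^{-\ell}$. It is \emph{IR} if the utility of a truthful principal is always non-negative, and \emph{coinwise IR} if this remains true conditional on the coins. It is \emph{LL} if all announced payments are non-negative. In a feasible contract, a principal who bids $\mathbf0$ pays nothing.

The contract's \emph{welfare} at $v$ is $\sum_ax_a(v)\Wel^a(v)$. Its \emph{loss} is the supremum over $v\in\cV$ of $M(v)$ minus this welfare. A \emph{polynomial-time} contract solves polynomially many linear programs and performs polynomially many arithmetic operations and evaluations of the logarithm.

\head{The price of an action.}
As in~\cite{ALST}, let $\cL_a$ be the set of vectors $w\in\R^m_{\ge0}$ to which $a$ is a best response, and let $k_a=\min_{w\in\cL_a}F_{\mid a}\cdot w$. A linear program gives $k_a$ and a minimizer $w^a$. If $\cL_a$ is empty, then $k_a=\infty$ and we ignore $a$. We have $k_a\ge\psi(a)$, and the zero-cost action has $k_a=0$. If $a$ is efficient at $b$, then $\sum_\ell b^\ell\in\cL_a$, so $k_a\le V_a(b)$.

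The next lemma adapts the payment splitting of~\cite[Section 4]{ALST}.

\begin{lemma}\label{lem:budget}
\begin{enumerate}
\item[(i)] Let $\tau^1,\dots,\tau^n\ge0$ have sum at least $k_a$. Then there are non-negative vectors $t^\ell$ that incentivize $a$ and satisfy $F_{\mid a}\cdot t^\ell=\tau^\ell$.
\item[(ii)] A pair $(x,p)$ comes from an LL contract if and only if $p^\ell\ge0$ for all $\ell$ and $\sum_\ell p^\ell\ge\ip{x}{k}$, at every profile.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau=\sum_\ell\tau^\ell$ and $t^\ell(o)=\frac{\tau^\ell}{\tau}(w^a(o)+\tau-k_a)$. If $\tau=0$, then $a$ is the zero-cost action and zero payments suffice.

(ii) Necessity holds because $\sum_\ell t^\ell\in\cL_a$ whenever $a$ is recommended. For sufficiency let $P=\sum_\ell p^\ell$, draw $a$ from $x$, and apply (i) with $\tau^\ell=\frac{p^\ell}{P}(k_a+P-\ip{x}{k})$, or with $\tau^\ell=0$ if $P=0$.
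\end{proof}

Throughout, $R=R_n$ and $\theta=1-1/n$. Thus $R>1$ and $R\,(n\ln(1/\theta)-1)=1$.

\section{The Inflated-Cost Contract}

\subsection{Motivation: Randomization and Additive Loss}

\begin{example}\label{ex:basic}
The agent either shirks at cost $0$ and fails, or works at cost $1$ and succeeds. Principal $\ell$ values failure at $0$ and success at a private amount $s^\ell\ge0$.
\end{example}

\begin{proposition}\label{prop:imp}
In Example~\ref{ex:basic}, every deterministic feasible contract has infinite loss. No feasible contract obtains a fixed positive fraction of $M(v)$ at all profiles $v$.
\end{proposition}

Both statements follow from familiar arguments; compare~\cite{SLZ,Maz} for the first, and the bilateral trade bounds of~\cite{MS,BD} for the second. A proof is in Appendix~\ref{app:three}.

\subsection{Definition and Guarantee}

Let $U$ be uniform on $(0,1)$, and let $\lambda=R/U$. Given the bids, we recommend an action $a(U)$ that maximizes $V_a-\lambda k_a$. Principal $\ell$'s expected payment is her expected Clarke payment:
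\begin{equation}\label{eq:clarke}
p^\ell=\E\Big[\max_a\big(V_a-b^\ell_a-\lambda k_a\big)-\big(V_{a(U)}-b^\ell_{a(U)}-\lambda k_{a(U)}\big)\Big].
\end{equation}

The function $u\mapsto\max_a(uV_a-Rk_a)$ is convex and piecewise linear. Let $0=u_0<u_1<\dots<u_{J+1}=1$ delimit its pieces. On $(u_j,u_{j+1})$ we recommend an action $a_j$ that attains it, and this has probability $x_j=u_{j+1}-u_j$. Abbreviate the subscript $a_j$ to $j$, and put $\Delta V_j=V_j-V_{j-1}$ and $\Delta k_j=k_j-k_{j-1}$. Then
\begin{equation}\label{eq:env}
k_0=0,\qquad \Delta V_j>0,\qquad u_j\,\Delta V_j=R\,\Delta k_j\qquad(1\le j\le J).
\end{equation}

For many values of $U$ no principal is pivotal, so the Clarke payments at those values cannot pay the agent. Algorithm~\ref{alg:main} keeps each expectation $p^\ell$, but changes the values of $U$ at which it is collected.

\begin{algorithm}[ht]
\KwIn{A setting and a bid profile $b$.}
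Compute the actions $a_j$, their probabilities $x_j$, and the payments $p^\ell$ of~\eqref{eq:clarke}\;
Find a maximum flow in the network with edges source $\to\ell$ of capacity $p^\ell$, edges $\ell\to j$ of capacity $x_jb^\ell_j$, and edges $j\to$ sink of capacity $x_jk_j$\;
Raise the amounts $f^\ell_j$ on the edges $\ell\to j$, within their capacities, until $\sum_jf^\ell_j=p^\ell$ for all $\ell$\;
Draw $j$ with probability $x_j$. Recommend $a_j$ and apply Lemma~\ref{lem:budget}(i) with $\tau^\ell=f^\ell_j/x_j$\;
\caption{The inflated-cost contract.}\label{alg:main}
\end{algorithm}

\begin{theorem}\label{thm:main}
In every setting, Algorithm~\ref{alg:main} is a polynomial-time contract that is truthful, LL and coinwise IR. Its welfare at every profile $v$ is at least $\max_a\,(V_a(v)-\beta_nk_a)$.
\end{theorem}

\head{Proof overview.}
Truthfulness is inherited from VCG, and the welfare bound follows from~\eqref{eq:env}. The main step is to show that the flow fills every edge into the sink. Lemma~\ref{lem:finance} verifies the cut condition for this.

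\subsection{Financing the Agent}

\begin{lemma}\label{lem:finance}
For all $T\subseteq[n]$ and $\Lambda\subseteq\{0,\dots,J\}$,
\[
\sum_{\ell\in T}p^\ell+\sum_{\ell\notin T}\sum_{j\in\Lambda}x_jb^\ell_j\ \ge\ \sum_{j\in\Lambda}x_jk_j .
\]
In particular, $\sum_\ell p^\ell\ge\ip{x}{k}$.
\end{lemma}

\begin{proof}
We bound the maximum in~\eqref{eq:clarke} from below by a rule that moves to each costlier action slightly later than $a(U)$ does. For $0\le j\le J+1$ let
\[
L_j=\sum_{i\in\Lambda,\ i\ge j}x_i,\qquad \sigma_j=\min\{u_j/\theta,\ u_j+L_j\}.
\]
Then $\sigma_0=0$, $\sigma_{J+1}=1$ and $\sigma_j\ge u_j$. Both terms of the minimum are nondecreasing in $j$. If $j\notin\Lambda$, both grow by at least $x_j$ from $j$ to $j+1$. So $x'_j=\sigma_{j+1}-\sigma_j$ is a distribution, and $x'_j\ge x_j$ for $j\notin\Lambda$. Put $a'(U)=a_j$ for $U\in(\sigma_j,\sigma_{j+1})$, and
\[
D=\E\big[(V-\lambda k)_{a'(U)}-(V-\lambda k)_{a(U)}\big]\le0 .
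\]
Using $a'(U)$ in~\eqref{eq:clarke} gives $p^\ell\ge D-\ip{x'-x}{b^\ell}$. Let $Z=\sum_{\ell\notin T}b^\ell$. Summing over $T$ and using $|T|D\ge nD$, we get
\begin{equation}\label{eq:split}
\sum_{\ell\in T}p^\ell\ \ge\ nD-\ip{x'-x}{V}+\ip{x'-x}{Z}.
\end{equation}
Since $Z\ge0$, the last term is at least $-\sum_{j\in\Lambda}x_jZ_j$.

It remains to bound the first two terms. The rule $a'$ omits the $j$th increment exactly when $U\in(u_j,\sigma_j)$. Hence
\[
D=\sum_{j=1}^J\Big(R\,\Delta k_j\ln\frac{\sigma_j}{u_j}-(\sigma_j-u_j)\Delta V_j\Big),\qquad
\ip{x'-x}{V}=-\sum_{j=1}^J(\sigma_j-u_j)\Delta V_j .
\]
By~\eqref{eq:env},
\[
nD-\ip{x'-x}{V}=\sum_{j=1}^J\Delta k_j\,h(\sigma_j/u_j),\qquad\text{where } h(t)=R\big(n\ln t-(n-1)(t-1)\big).
\]
The function $h$ is concave and $h(1)=0$. The choice of $R$ gives $h(1/\theta)=1$. So $h(t)\ge(n-1)(t-1)$ on $[1,1/\theta]$, and
\begin{equation}\label{eq:slack}
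h(\sigma_j/u_j)\ \ge\ \min\{1,\ (n-1)L_j/u_j\}\ \ge\ L_j .
\end{equation}
Finally, $\sum_{j\ge1}\Delta k_jL_j=\sum_{j\in\Lambda}x_jk_j$. Substituting into~\eqref{eq:split} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
\emph{LL and IR.} Consider a cut whose sink side contains the principals $T$ and the actions $\Lambda$. Its capacity is the left-hand side of Lemma~\ref{lem:finance} plus $\sum_{j\notin\Lambda}x_jk_j$, so it is at least $\sum_jx_jk_j$. A maximum flow therefore fills all edges into the sink.

The integrand in~\eqref{eq:clarke} lies between $0$ and $b^\ell_{a(U)}$. So $0\le p^\ell\le\sum_jx_jb^\ell_j$, and line 3 can be carried out. Whichever $j$ is drawn, we have $\sum_\ell\tau^\ell\ge k_j$ and $0\le\tau^\ell\le b^\ell_j$. This gives LL and coinwise IR.

\emph{Truthfulness.} For fixed $U$, the rule $a(U)$ with Clarke payments is a VCG mechanism with costs $\lambda k_a$, and so is truthful. At every bid profile, our contract has the same action distribution and the same expected payments as the average of these mechanisms.

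\emph{Welfare.} Since $\psi\le k$, the welfare is at least
\[
\ip{x}{V-k}=V_0+\sum_{j=1}^J(1-u_j)(\Delta V_j-\Delta k_j).
\]
By~\eqref{eq:env}, $\Delta V_j>R\Delta k_j>\Delta k_j$ and $(1-u_j)\Delta V_j=\Delta V_j-R\Delta k_j$. So the $j$th summand is non-negative and at least $\Delta V_j-(R+1)\Delta k_j$. Keeping the first $i$ summands shows that the welfare is at least $V_i-\beta_nk_i$, for every $i\le J$. Taking $u=R/(R+1)$ in the definition of the $a_j$ shows that some $a_i$ maximizes $V_a-\beta_nk_a$ over all actions.

\emph{Running time.} The integrand in~\eqref{eq:clarke} vanishes near $U=0$ and has at most $2q$ pieces of the form $c+c'/U$. So $p^\ell$ has a closed form. The remaining work is $q$ linear programs and one maximum flow.
\end{proof}

\begin{remark}\label{rem:ties}
The theorem holds under any tie-breaking rule of the agent. Call an action \emph{strict} if it is the unique best response to some payment vector. Suppose $a$ is not strict and $k_a<\infty$. Then $(F_{\mid a},\psi(a))$ is a convex combination of the vertices of the face that $w^a$ exposes in the lower convex hull of these points. The vertices are strict actions and best responses to $w^a$, so one of them has at least as large a value of $V-\beta_nk$. We may therefore discard $a$.

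Next, if $J\ge1$, then~\eqref{eq:slack} holds with $\gamma L_j$ on the right, where $\gamma=\min\{1/u_J,\,1/(1-u_1)\}>1$. So the flow can deliver $\gamma k_j$ in place of $k_j$. This slack pays for mixing $w^{a_j}$ with a little of a vector to which $a_j$ is the unique best response. The zero-cost action is already the unique best response to a constant payment.
\end{remark}

\subsection{Approximation Ratios}

Theorem~\ref{thm:main} can be restated in terms of the true costs $\psi$. The proof, in Appendix~\ref{app:three}, uses the calculation behind Carroll's guarantee for linear contracts~\cite{Car}.

\begin{corollary}\label{cor:ratio}
Suppose an efficient action $a$ has $V_a\ge r\,\psi(a)$. Then Algorithm~\ref{alg:main} obtains at least a $1-2\sqrt{\beta_n/r}$ fraction of the optimal welfare. Conversely, for every $r\ge n$ there is a setting in which every feasible contract obtains at most a $1-\frac1{14}\sqrt{n/r}$ fraction at some such profile.
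\end{corollary}

\section{Optimality of the Guarantee}

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $\beta<\beta_n$. There is a setting with three actions, three outcomes and domains $\R^3_{\ge0}$ in which no feasible contract has welfare at least $\max_a(V_a(v)-\beta k_a)$ at every profile $v$.
\end{theorem}

\head{Proof overview.}
A contract might hope to beat ours by reacting to how the total value is split among the principals. We rule this out with two almost free actions. The guarantee forces exact efficiency wherever one of them is best, and truthfulness then forces the action distribution to depend only on the sum of the bids, everywhere. For such a rule, the budget constraint at equal bids is a one-dimensional inequality that determines $\beta_n$.

\subsection{A Rigidity Lemma}

The next lemma plays the role that Roberts' theorem~\cite{Rob} plays for deterministic rules. Its differential equations are closely related to John's ultrahyperbolic equation~\cite{John}. For $y=(y^1,\dots,y^n)\in(\R^2)^n$, write $Y=\sum_\ell y^\ell$.

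\begin{lemma}\label{lem:rigid}
Let $g=(g_1,g_2):(\R^2)^n\to\R^2$ be bounded and measurable. Suppose that
\[
\partial g_1/\partial y^\ell_2=\partial g_2/\partial y^\ell_1\qquad\text{for every }\ell
\]
in the sense of distributions, and that $g=0$ almost everywhere on $\{y:Y\notin\R^2_{\ge0}\}$. Then $g$ is almost everywhere equal to a function of $Y$.
\end{lemma}

\begin{proof}
It suffices to prove this for the convolution of $g$ with each smooth compactly supported kernel. So assume that $g$ is smooth, has bounded derivatives, and vanishes unless $Y_1,Y_2\ge-C$. In the coordinates $(Y,y^2,\dots,y^n)$ the equations become
\[
\partial g_1/\partial Y_2=\partial g_2/\partial Y_1,\qquad
\partial g_1/\partial y^\ell_2=\partial g_2/\partial y^\ell_1\quad(\ell\ge2).
\]
For complex $s_1,s_2$ with positive real parts, define the Laplace transforms
\[
G_j(y^2,\dots,y^n)=\int_{\R^2}e^{-s_1Y_1-s_2Y_2}\,g_j(Y,y^2,\dots,y^n)\,dY .
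\]
By the support condition, these are bounded smooth functions. The first equation gives $s_2G_1=s_1G_2$. The others then give
\[
\big(s_1\,\partial/\partial y^\ell_2-s_2\,\partial/\partial y^\ell_1\big)G_1=0\qquad(\ell\ge2).
\]
Suppose $s_2/s_1$ is not real. Then $\zeta=s_1y^\ell_1+s_2y^\ell_2$ identifies $\R^2$ with $\mathbb C$. The operator above annihilates $\zeta$ but not $\bar\zeta$, so it is a nonzero multiple of $\partial/\partial\bar\zeta$. Thus $G_1$ is a bounded entire function of $\zeta$, and it is constant by Liouville's theorem.

Hence $G_1$ and $G_2$ do not depend on $y^2,\dots,y^n$. By continuity this also holds when $s_2/s_1$ is real. The lemma follows because the Laplace transform is injective.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Let action $j\in\{1,2,3\}$ lead to outcome $j$ with certainty, and let the costs be $0,\varepsilon,1$. Here $k=\psi$. Suppose that for every $\varepsilon\in(0,1)$ some feasible contract achieves the guarantee with constant $\beta$. We show that $\beta\ge\beta_n$.

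\emph{Step 1: Coordinates.} Associate with $y^\ell\in\R^2$ the valuation that has $v^\ell(3)-v^\ell(j)=y^\ell_j$ for $j=1,2$ and has smallest entry $0$. Let $\xi=(x_1,x_2)$ and $P^\ell(y)=\xi(y)\cdot y^\ell+p^\ell(y)$, so that principal $\ell$'s utility is $v^\ell(3)-P^\ell$. By truthfulness, $P^\ell$ is concave in $y^\ell$ with supergradient $\xi$. It vanishes at $y^\ell=0$. Therefore
\begin{equation}\label{eq:grad}
\nabla_{y^\ell}P^\ell=\xi\ \text{ as distributions},\qquad |P^\ell|\le\|y^\ell\|_\infty .
\end{equation}
Lemma~\ref{lem:budget}(ii) and the guarantee say that $\xi\cdot Y+\varepsilon x_2+x_3$ is at most $\sum_\ell P^\ell$ and at most $\min\{Y_1,\,Y_2+\beta\varepsilon,\,\beta\}$.

Let $\varepsilon\to0$ along a sequence on which $x$ and each $P^\ell/(1+\|y\|)$ converge weak-$*$ in $L^\infty$. All the constraints are linear, so they pass to the limit. The limit satisfies~\eqref{eq:grad}, and almost everywhere $x$ is a probability vector with
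\begin{align}
\xi\cdot Y+x_3&\le\textstyle\sum_\ell P^\ell,\label{eq:bb}\\
\xi\cdot Y+x_3&\le\min\{Y_1,Y_2,\beta\}.\label{eq:guar}
\end{align}

\emph{Step 2: Only the sum matters.} The left-hand side of~\eqref{eq:guar} is a weighted average of $Y_1$, $Y_2$ and $1$. So $g=\xi-\nabla\min\{Y_1,Y_2\}$ vanishes almost everywhere on the set where $\min\{Y_1,Y_2\}<0$. For every $\ell$, $g$ is the $y^\ell$-gradient of $P^\ell-\min\{Y_1,Y_2\}$. By Lemma~\ref{lem:rigid}, $x$ is a function of $Y$, up to a null set.

As a function on $\R^2$, $\xi$ is bounded and curl-free, so $\xi=\nabla\Phi$ for a Lipschitz function $\Phi$. By~\eqref{eq:grad}, $P^\ell-\Phi(Y)$ does not depend on $y^\ell$. Letting $y^\ell\to0$ in the bound on $|P^\ell|$ gives
\[
P^\ell=\Phi(Y)-\Phi(Y-y^\ell)\qquad\text{almost everywhere.}
\]
This expression is continuous, and the left-hand side of~\eqref{eq:bb} depends only on $Y$. So for almost every $Y$, inequality~\eqref{eq:bb} with this expression holds for every way of splitting $Y$. The split $y^\ell=Y/n$ gives
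\begin{equation}\label{eq:equal}
\xi(Y)\cdot Y+x_3(Y)\le n\big(\Phi(Y)-\Phi(\theta Y)\big).
\end{equation}

\emph{Step 3: A single ray.} By Fubini's theorem there is $z\in(1,2)^2$ such that the following holds for almost every $t>0$. At $Y=tz$, the function $\Phi$ is differentiable with gradient $\xi$, the vector $x$ is a probability vector, and \eqref{eq:guar} and~\eqref{eq:equal} hold. Put
\[
e(t)=\tfrac{d}{dt}\Phi(tz)=\xi(tz)\cdot z .
\]
Then $0\le 1-x_3\le e(t)\le2$. By~\eqref{eq:guar}, $te(t)\le\beta-x_3$, so $1-x_3\le\beta/t$. Thus
\[
e(t)\le\frac{\beta-1}{t}+\frac{\beta}{t^2},\qquad\qquad
n\int_{\theta t}^te(s)\,ds-t\,e(t)\ge1-\frac{\beta}{t}.
\]
Divide the second inequality by $t$ and integrate over $[1,T]$. Each $s$ contributes only for $t\in[s,s/\theta]$, so
\[
\big(n\ln(1/\theta)-1\big)\int_1^Te(t)\,dt\ \ge\ \ln T-O(1).
\]
The first inequality gives $\int_1^Te\le(\beta-1)\ln T+\beta$. Letting $T\to\infty$ yields $(\beta-1)/R\ge1$.
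\end{proof}

A loss linear in $n$ is not special to this construction. The next bound is proved in Appendix~\ref{app:four}.

\begin{proposition}\label{prop:instance}
Suppose that every domain contains the ray $\{sz:s\ge0\}$, and that action $a$ is the unique maximizer of $F_{\mid a}\cdot z$. Then every feasible contract has loss at least $(n-1)k_a$.
\end{proposition}

\section{Contracts with Loss Linear in the Deficit}

Algorithm~\ref{alg:main} ignores the domains. We now use them. For a function $f$ on $\cV$, define
\[
f_\ell(b)=\min_{\tilde v\in\cV^\ell}f(\tilde v,b^{-\ell}),\qquad \Gamma_f(b)=\sum_\ell\big(f(b)-f_\ell(b)\big).
\]
Thus $\Gamma_M$ is the least total utility that an IR IIVCG contract leaves to the principals. Alon et al.~\cite[Section 4]{ALST} set $m^\ell(b)=M_\ell(b)-\Wel^{a^*(b)}(\mathbf0,b^{-\ell})$. They prove that a deterministic feasible welfare-maximizing contract exists if and only if $k_{a^*(b)}\le\sum_\ell m^\ell(b)$ for all $b\in\cV$, and that it can then be implemented in polynomial time. Define the \emph{deficit}
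\[
\delta=\sup_{b\in\cV}\ \max\Big\{0,\ k_{a^*(b)}-\sum_\ell m^\ell(b)\Big\}.
\]
Let $\cA^*=\{a^*(b):b\in\cV\}$ and $k_{\max}=\max_{a\in\cA^*}k_a$. Since $m^\ell\ge0$, we have $\delta\le k_{\max}$.

\begin{theorem}\label{thm:deficit}
In every setting, Algorithm~\ref{alg:deficit} is a feasible polynomial-time contract. Its loss is zero if $\delta=0$, and otherwise is at most
\[
4n\delta+(2n^2+1)\,\delta\,\min\{q,\ \ln(1+k_{\max}/\delta)\}.
\]
If all principals have the same domain, its loss is at most $R_n\delta$.
\end{theorem}

In Example~\ref{ex:basic} we have $\delta\le1$, and Proposition~\ref{prop:instance} forces a loss of $n-1$. So the factor $R_n$ cannot be reduced below $n-1$.

\head{Proof overview.}
We find a fixed lottery over actions that the principals can always finance, and treat the move from this lottery to the efficient action as a single project whose cost is the deficit. Lemma~\ref{lem:finance} finances this project, provided the efficient action does not leave too much rent to the agent. Actions with a high rent are first given small penalties that remove their deficit.

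\subsection{The Construction}

Assume $\delta>0$. Let $\rho_a=k_a-\psi(a)$ be the agent's rent. If $a$ is efficient at $b$, then $\rho_a\le M(b)$. Since $\sum_\ell m^\ell(b)=V_{a^*(b)}(b)-\Gamma_M(b)$, the definition of $\delta$ gives
\begin{equation}\label{eq:def}
\Gamma_M(b)\le M(b)-\rho_a+\delta
\end{equation}
for $a=a^*(b)$. In fact~\eqref{eq:def} holds for every $a\in\cA^*$ that is efficient at $b$. To see this, take $b'$ with $a^*(b')=a$. Then $a^*=a$ on the open segment between $b$ and $b'$, and $\Gamma_M$ is continuous.

\head{The fallback lottery.}
Let $b^0$ minimize $M$ over $\cV$, and let $M_0=M(b^0)$. By linear programming duality there is a distribution $\mu$ on $\cA^*$ such that $N(b)=\sum_a\mu_a\Wel^a(b)$ has minimum $M_0$ over $\cV$. Every action in its support is efficient at $b^0$. Also, $N$ is a sum of functions of single bids. Therefore
\begin{equation}\label{eq:mu}
\ip{\mu}{\rho}\le M_0,\qquad \Gamma_N(b)=N(b)-M_0 .
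\end{equation}

\head{The penalties.}
For $a\in\cA^*$ let $c_a=M_0-\Wel^a(b^0)\ge0$, and let
\[
H=\{a\in\cA^*:\rho_a>M_0+2\delta\}.
\]
An action in $H$ is not efficient at $b^0$, and it has $0<c_a\le M_0+\psi(a)<k_a$. List the distinct values of $c_a$ on $H$ as $c_{(1)}<c_{(2)}<\cdots$, and put $c_{(0)}=0$. Let $\pi$ be the concave piecewise linear function with $\pi(0)=0$, with slope $\delta/(\delta+c_{(i)})$ on $(c_{(i-1)},c_{(i)})$, and with slope $0$ after the last value. Its $i$th piece rises by at most $\delta$, and by at most $\delta\ln\frac{\delta+c_{(i)}}{\delta+c_{(i-1)}}$. So
\begin{equation}\label{eq:Pi}
\Pi:=\max\pi\le\delta\min\{q,\ \ln(1+k_{\max}/\delta)\}.
\end{equation}
Set $\pi_a=\pi(c_a)$ for $a\in H$ and $\pi_a=0$ otherwise. Define
\[
\Psi(b)=\max_{a\in\cA^*}\big(\Wel^a(b)-\pi_a\big),\qquad
\eta=\max\Big\{\delta+n\Pi,\ \max_{a\in\cA^*\setminus H}\rho_a-M_0\Big\}\le2\delta+n\Pi,
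\]
and let $\hat a(b)$ attain $\Psi(b)$. Finally, with $\lambda=R/U$ as before, let $\varphi(y,z)=\E\max\{y-\lambda\eta,\,z\}$. This function is convex and nondecreasing in both arguments.

\begin{algorithm}[ht]
\KwIn{A setting and a bid profile $b$.}
Compute $\delta$. If $\delta=0$, run the contract of~\cite{ALST} and stop\;
Let $f=\Pr[\Psi(b)-\lambda\eta>N(b)]$. Let $x$ be the lottery that picks $\hat a(b)$ with probability $f$ and otherwise draws from $\mu$\;
Set $p^\ell=\varphi(\Psi_\ell(b),N_\ell(b))-\varphi(\Psi(b),N(b))+\ip{x}{b^\ell}$ for every $\ell$\;
Implement $(x,p)$ by Lemma~\ref{lem:budget}(ii)\;
\caption{A contract with loss linear in the deficit.}\label{alg:deficit}
\end{algorithm}

\begin{lemma}\label{lem:inner}
Let $a=\hat a(b)$ and $\Sigma=\Wel^a(b)-\rho_a$. If $a\in H$, then $\Gamma_\Psi(b)\le\Sigma$. If $a\notin H$, then $\Gamma_\Psi(b)\le\Sigma+\eta$.
\end{lemma}

\begin{proof}
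Suppose $a\in H$, and let $\alpha=\delta/(\delta+c_a)$. By concavity, every $a'\in\cA^*$ has $\pi_{a'}\le\pi(c_{a'})\le\pi_a+\alpha(c_{a'}-c_a)$. For $d\in\cV$ let $\bar d=(d+\alpha b^0)/(1+\alpha)\in\cV$, and put $K=\pi_a+\alpha\Wel^a(b^0)$. Then
\[
\Psi(d)\ge(1+\alpha)M(\bar d)-K\quad\text{for all }d\in\cV,\qquad
\Psi(b)=(1+\alpha)\Wel^a(\bar b)-K .
\]
Taking $d=b$ shows that $a$ is efficient at $\bar b$. Changing one principal's bid in $d$ changes only her bid in $\bar d$, so $\Psi_\ell(b)\ge(1+\alpha)M_\ell(\bar b)-K$. Applying~\eqref{eq:def} at $\bar b$, we get
\begin{align*}
\Gamma_\Psi(b)\le(1+\alpha)\Gamma_M(\bar b)
&\le(1+\alpha)\big(\Wel^a(\bar b)-\rho_a+\delta\big)\\
&=\Sigma+\delta-\alpha(\rho_a-M_0+c_a-\delta)\ \le\ \Sigma+\delta-\alpha(c_a+\delta)\ =\ \Sigma .
\end{align*}

Now suppose $a\notin H$, so that $\Psi(b)=\Wel^a(b)\le M(b)$. If $a$ is not efficient at $b$, then $a^*(b)$ carries a positive penalty, so it lies in $H$ and has a larger rent than $a$. In either case, \eqref{eq:def} gives $\Gamma_M(b)\le M(b)-\rho_a+\delta$. Since $\Psi_\ell\ge M_\ell-\Pi$,
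\[
\Gamma_\Psi(b)\le\Gamma_M(b)+n\big(\Wel^a(b)-M(b)\big)+n\Pi\le\Sigma+\delta+n\Pi\le\Sigma+\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:deficit}}

\begin{proof}
We may assume $\delta>0$. We omit the argument $b$, and write $a=\hat a(b)$ and $S=\Psi-N$.

\emph{Incentives.} For fixed $\lambda$, the rule chooses among the actions of $\cA^*$ and the lottery $\mu$. It maximizes the total declared value minus a constant attached to each option. Line 3 gives the expected Groves payment for this rule, with a pivot term $\varphi(\Psi_\ell,N_\ell)$ that does not depend on $b^\ell$. So the contract is truthful.

A truthful principal has utility $\varphi(\Psi,N)-\varphi(\Psi_\ell,N_\ell)\ge0$, which is IR. Since bids are non-negative, $\Psi_\ell\ge\Psi(\mathbf0,b^{-\ell})$ and $N_\ell\ge N(\mathbf0,b^{-\ell})$. So $p^\ell$ is at least the expected Clarke payment, and $p^\ell\ge0$.

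\emph{Budget.} Write $\varphi(y,z)=z+\phi(y-z)$, where $\phi(s)=\E\max\{s-\lambda\eta,0\}$. The function $\phi$ is convex with $\phi'(S)=f$. Moreover $f=1-R\eta/S$ if $S>R\eta$, and $f=0$ otherwise. Define
\[
D(y)=n\big(\phi(S-y/n)-\phi(S)\big)+fy .
\]
Then $D$ is non-negative, and it is nondecreasing for $y\ge0$.

Let $G$ be any upper bound on $\Gamma_\Psi$. By convexity and monotonicity,
\[
\sum_\ell\varphi(\Psi_\ell,N_\ell)\ge n\,\varphi(\Psi-G/n,\ N-\Gamma_N/n).
\]
By~\eqref{eq:mu}, $\ip{x}{V-k}\ge f\Sigma+(1-f)\Gamma_N$. Together these give
\begin{equation}\label{eq:surplus}
\sum_\ell p^\ell-\ip{x}{k}\ \ge\ D(G-\Gamma_N)+f(\Sigma-G).
\end{equation}
If $a\in H$, Lemma~\ref{lem:inner} lets us take $G=\Sigma$, and the right-hand side is non-negative. If $a\notin H$, take $G=\Sigma+\eta$. We must show that $D(G-\Gamma_N)\ge f\eta$, and we may assume $f>0$, so that $S>0$. The definition of $\eta$ gives
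\[
G-\Gamma_N=S+M_0+\eta-\rho_a\ge S,
\]
so $D(G-\Gamma_N)\ge D(S)$. Now $D(S)$ is the total payment~\eqref{eq:clarke} when there are two actions with $k=(0,\eta)$ and each principal bids $(0,S/n)$. Lemma~\ref{lem:finance} gives $D(S)\ge f\eta$. Hence Lemma~\ref{lem:budget}(ii) applies, and the contract is LL.

\emph{Loss.} The welfare is at least
\[
f\Psi+(1-f)N=\Psi-(1-f)S\ge\Psi-R\eta\ge M-\Pi-R\eta .
\]
The general bound follows from~\eqref{eq:Pi}, $\eta\le2\delta+n\Pi$ and $R<2n$.

\emph{Identical domains.} Let $a'\in\cA^*$ be efficient at $b$. Replacing all bids by their average preserves their sum, so we may assume that $b$ and $b^0$ each consist of equal bids. Switch one principal from her bid in $b$ to her bid in $b^0$. Since $M$ is a convex function of the sum of the bids, $M_\ell(b)\le\theta M(b)+M_0/n$. Thus $\Gamma_M(b)\ge M(b)-M_0$, and~\eqref{eq:def} gives $\rho_{a'}\le M_0+\delta$. It follows that $H=\emptyset$, $\Pi=0$ and $\eta=\delta$, so the loss is at most $R\delta$.

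\emph{Running time.} Membership of an action in $\cA^*$ is a system of weak and strict linear inequalities. For each $a'\in\cA^*$, one linear program maximizes $(n-1)\Wel^{a'}(b)-\sum_\ell M_\ell(b)+\rho_{a'}$ over the profiles where $a'$ is efficient, as in~\cite{ALST}. This yields $\delta$. The quantities $b^0$, $\mu$, $\Psi_\ell$ and $N_\ell$ also come from linear programs, and $\varphi$ has a closed form.
\end{proof}

\begin{remark}\label{rem:one}
A single principal needs no randomization. Offering her each action $a$ at price $k_a$ gives welfare at least $\max_a(V_a-k_a)$. Offering each $a\in\cA^*$ at price $\max\{k_a,\psi(a)+M_0\}$ gives loss at most $\delta$. Indeed, $a^*(v)$ is always affordable, and by~\eqref{eq:def} each price exceeds $\psi(a)+M_0$ by at most $\delta$.
\end{remark}

\appendix

\section{Missing Proofs from Section 3}\label{app:three}

\begin{proof}[Proof of Proposition~\ref{prop:imp}]
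Let principals $3,\dots,n$ have value zero, so that they pay nothing. Let $x(s^1,s^2)$ be the probability of work.

Consider a deterministic contract and $s>1$. If $x(s,s)=1$, then some principal, say the first, pays at least $1/2$. Truthfulness forces $x(0,s)=0$, since otherwise she would bid zero. So the agent shirks at one of the profiles $(s,s)$, $(0,s)$, $(s,0)$, and the loss is at least $s-1$.

For a randomized contract, let $\alpha$ be the infimum of $x$ on the triangle $\{s^1,s^2<1<s^1+s^2\}$. On this triangle, $x$ equals the fraction of the optimal welfare obtained. Principal 1 can bid just above $1-s^2$, where by IR she pays at most her bid times the probability of work. So her utility is at least $\alpha(s^1+s^2-1)$, and the same holds for principal 2. By Lemma~\ref{lem:budget}(ii), the two utilities sum to at most $x(s^1,s^2)(s^1+s^2-1)$. Hence $x\ge2\alpha$ on the whole triangle, which forces $\alpha=0$.
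\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The welfare of Algorithm~\ref{alg:main} is non-negative, so we may assume $r>\beta_n$. Put $\alpha=1/\sqrt{\beta_nr}$, and let $a'$ be a best response to the payment vector $\alpha\sum_\ell v^\ell$. Then $k_{a'}\le\alpha V_{a'}$ and $\alpha V_{a'}\ge\alpha V_a-\psi(a)$. By Theorem~\ref{thm:main}, the welfare is at least
\[
(1-\alpha\beta_n)\big(V_a-\psi(a)/\alpha\big)\ge\big(1-\sqrt{\beta_n/r}\big)^2V_a\ge\big(1-2\sqrt{\beta_n/r}\big)M(v).
\]

For the converse, modify Example~\ref{ex:basic} so that shirking succeeds with probability $1-d$, where $d=\sqrt{n/r}$. Work now has $k=1/d$. Let $j=\lceil n/2\rceil$. Each principal is either \emph{active}, valuing success at $r/j$, or has value zero. An active principal gains $g=rd/j$ from work. She could bid zero and pay nothing, so her payment is at most $g$ times the increase in the probability of work that her bid causes.

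Let $x_i$ be the average probability of work over the profiles with $i$ active principals. Averaging Lemma~\ref{lem:budget}(ii) gives $kx_i\le ig(x_i-x_{i-1})$. Since $k/(ig)\ge j/n^2\ge1/(2n)$, we get $x_{i-1}\le e^{-1/(2n)}x_i$. As $n-j\ge n/3$, it follows that $x_j\le e^{-1/6}$.

With $j$ active principals, work has value $r$ and cost $1$, and it beats shirking by $\sqrt{nr}-1\ge\frac12\sqrt{nr}$. At some such profile the fraction of welfare lost is therefore at least $\frac12(1-e^{-1/6})\sqrt{n/r}\ge\frac1{14}\sqrt{n/r}$.
\end{proof}

\section{Missing Proof from Section 4}\label{app:four}

\begin{proof}[Proof of Proposition~\ref{prop:instance}]
Suppose the loss $L$ is finite. Consider profiles $v^\ell=s^\ell z$, and let $S=\sum_\ell s^\ell$ and $z_{a'}=F_{\mid a'}\cdot z$. Let $\gamma>0$ be the gap between $z_a$ and the next largest $z_{a'}$, and put $e(s)=z_a-\ip{x(s)}{z}\in[0,z_a]$. Then $1-x_a\le e/\gamma$. Comparing the contract with action $a$ gives
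\[
S\,e\le L+\psi(a)(1-x_a)\le L+Ce,\qquad\text{where } C=\psi(a)/\gamma .
\]

Draw the $s^\ell$ independently from the exponential distribution with mean $T$, and let $\bar e(T)=\E[e]$. For fixed $K>C$ we have $e\le\frac{K}{K-C}\cdot\frac LS$ whenever $S\ge K$. Also $\Pr[S<K]=O(T^{-n})$ and $\E[1/S]=1/((n-1)T)$. Letting $T\to\infty$ and then $K\to\infty$,
\begin{equation}\label{eq:limsup}
\limsup_{T\to\infty}\,T\,\bar e(T)\le L/(n-1).
\end{equation}

A principal with $s^\ell=0$ pays nothing. So Myerson's identity~\cite{Mye}, by which expected payment equals expected virtual value times allocation, gives
\[
\E[p^\ell]=\E\big[(s^\ell-T)(z_a-e)\big]=\E\big[(T-s^\ell)\,e\big].
\]
Differentiating the joint density $T^{-n}\exp(-S/T)$ in $T$ shows that $\sum_\ell\E[p^\ell]=-T^2\bar e'(T)$. By Lemma~\ref{lem:budget}(ii), this is at least $k_a\E[x_a]\ge k_a(1-\bar e(T)/\gamma)$. Since $\bar e(T)\to0$, integrating from $T$ to $\infty$ gives $\bar e(T)\ge(1-o(1))k_a/T$. Together with~\eqref{eq:limsup}, this gives $L\ge(n-1)k_a$.
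\end{proof}

\end{document}
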